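\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\def\fA{\mathfrak{A}}
\def\fB{\mathfrak{B}}
\def\fD{\mathfrak{D}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sC{\mathsf{C}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}
\def\Ext{\operatorname{Ext}}
\def\nc{\operatorname{nc}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Maximal cliques and torsion pairs]{Maximal cliques and torsion pairs in the cluster category of Dynkin type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


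\begin{abstract}
We give a short proof of the theorem of Holm, J\o rgensen, and Rubey that torsion pairs in the cluster category of type $A_n$ correspond to Ptolemy diagrams, and that these are glued from empty cells and cliques. It rests on one observation: no diagonal of a Ptolemy diagram crosses a side of a maximal clique. We also obtain their formula for the number of torsion pairs by a direct count.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\sC$ be the cluster category of Dynkin type $A_n$ over an algebraically closed field, with suspension $\Sigma$; see \cite{BMRRT} and \cite{Keller}. By Caldero, Chapoton, and Schiffler \cite{CCS}, its indecomposable objects can be drawn as the diagonals of a convex $(n+3)$-gon $P$. Throughout, subcategories are full and closed under isomorphisms, finite direct sums, and direct summands, so they can be drawn as sets of diagonals.

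Following Iyama and Yoshino \cite[def.\ 2.2]{IY}, two subcategories form a \emph{torsion pair} $(\sX,\sY)$ if
\begin{enumerate}
\item $\sC(\sX,\sY)=0$,
\item for every object $t$ there is a distinguished triangle $x\to t\to y\to\Sigma x$ in which $x\in\sX$ and $y\in\sY$.
\end{enumerate}

The sets of diagonals which can represent $\sX$ are singled out by a condition due to Ng \cite{Ng}. A set of diagonals is a \emph{Ptolemy diagram} if, whenever two of its members cross, it contains every diagonal between their four end points. The extreme examples are the \emph{empty cell}, which has no diagonals, and the \emph{clique}, which has all of them. Diagrams can be glued along edges, the common edge becoming a diagonal of the new diagram. Holm, J\o rgensen, and Rubey proved the following two theorems in \cite{HJR}.

{\bf Theorem A. }
{\em
\begin{enumerate}
\item Sending a torsion pair $(\sX,\sY)$ in $\sC$ to the set of diagonals of $\sX$ is a bijection onto the Ptolemy diagrams of $P$.
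\item The Ptolemy diagrams are exactly the diagrams glued from empty cells and cliques, and the pieces are uniquely determined.
\end{enumerate}
}

{\bf Theorem B. }
{\em
The Ptolemy diagrams of $P$, and hence the torsion pairs in $\sC$, number
\[
\frac{1}{n+2}\sum_{0\le 2\ell\le n+1}2^\ell\binom{n+1+\ell}{\ell}\binom{2n+2}{n+1-2\ell}.
\]
}

The purpose of this paper is a simpler proof. The difficulty in Theorem A is to show that a Ptolemy diagram is a gluing. In \cite[sec.\ 2]{HJR} this is done recursively from a base edge. The region next to that edge is built either from a shortest path or from the common neighbours of the two end points, and five configurations of diagonals are then excluded.

We use a maximal clique instead. A diagonal crossing one of its sides would supply a new vertex joined to the whole clique, so there is no such diagonal (Lemma \ref{lem:clique}). This finds all the cliques at once. The empty cells are what is left over and need no construction. The proof of Theorem A thus has no base edge, no recursion, and no list of configurations.

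For Theorem B, we show that the $\ell$th term counts the diagrams in which exactly $\ell$ pieces are not triangles. Each factor of that term comes from a choice, and no generating functions are needed. The further results of \cite{HJR} on asymptotics and on diagrams up to rotation are not revisited.

The closest antecedent of Lemma \ref{lem:clique} is the step in \cite{HJR} which treats the clique on the base edge. The ideas of cutting along uncrossed diagonals and of exchanging empty cells with cliques also come from that paper. The categorical step, Proposition \ref{pro:torsion}, is that of \cite{HJR} and \cite{IY}; we include its proof. For infinite polygons and strips, Ng \cite{Ng} and Chang, Zhou, and Zhu \cite{CZZ} obtain the analogue of Theorem A(i) from extremal arcs at a vertex, without passing through part (ii). Zhang, Zhou, and Zhu \cite{ZZZ} classify torsion pairs for marked surfaces by paintings, a word we borrow, using Iyama--Yoshino reduction and the absence of non-trivial t-structures; see also \cite{ZZ}. Decompositions into pieces with no splits or with all splits are a familiar theme in combinatorics, see \cite{CHM} and \cite{CE}. Kluge and Rubey \cite{KR} regard Ptolemy diagrams as coloured dissections and refine Theorem B by Lagrange inversion. Our count uses the classical combinatorial counterpart of that method, the cycle lemma of \cite{DM} and \cite{Raney}.

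\section{Characterizing torsion pairs by maximal cliques}
\label{sec:characterizing}

A \emph{chord} is a pair of distinct vertices of $P$, so it is an edge or a diagonal. Two chords \emph{cross} if they have four distinct end points which alternate around $P$. An edge crosses nothing. A set $K$ of at least three vertices spans a convex polygon, also denoted by $K$. We call its edges the \emph{sides} of $K$ and its diagonals the \emph{inner diagonals} of $K$. Every inner diagonal of $K$ is crossed by another one.

\begin{Definition}
Let $\fA$ be a set of diagonals. Two vertices are \emph{joined} if they form an edge of $P$ or a member of $\fA$. A \emph{clique} of $\fA$ is a set of pairwise joined vertices. Thus $\fA$ is a Ptolemy diagram when the end points of any two crossing members form a clique. We write $\nc\fA$ for the set of diagonals which cross no member of $\fA$.
\end{Definition}

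We need only two facts about $\sC$. First, it is a Hom-finite Krull--Schmidt triangulated category \cite{BMRRT}, \cite{Keller}. Secondly, by \cite{CCS}, the isomorphism classes of indecomposable objects $a,b,\dots$ are in bijection with the diagonals $\fa,\fb,\dots$ of $P$ in such a way that
\begin{equation}
\label{equ:Ext}
\sC(a,\Sigma b)=\Ext^1_{\sC}(a,b)\neq 0
\quad\Longleftrightarrow\quad
\fa\text{ crosses }\fb.
\end{equation}
Subcategories $\sA,\sB$ correspond to sets of diagonals $\fA,\fB$. Put $\sA^\perp=\{c\mid\sC(\sA,c)=0\}$ and ${}^\perp\sA=\{c\mid\sC(c,\sA)=0\}$. By \eqref{equ:Ext}, the subcategory ${}^\perp(\Sigma\sB)$ corresponds to $\nc\fB$.

\begin{Proposition}
\label{pro:torsion}
The torsion pairs in $\sC$ are the pairs $(\sA,\sA^\perp)$ for which $\fA=\nc\fB$ for some set of diagonals $\fB$.
\end{Proposition}

\begin{proof}
Let $(\sA,\sY)$ be a torsion pair. If $t\in{}^\perp\sY$, then the map $t\to y$ in its triangle $x\to t\to y\to\Sigma x$ is zero, so $t$ is a summand of $x$. Hence $\sA={}^\perp\sY$, and dually $\sY=\sA^\perp$. Take $\sB=\Sigma^{-1}\sY$.

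The converse is the usual Wakamatsu argument, see \cite[prop.\ 2.3]{IY}. The subcategory $\sA={}^\perp(\Sigma\sB)$ is closed under extensions by the long exact Hom sequence. Let $t\in\sC$. As $\sA$ has finitely many indecomposables, there is $f\colon x\to t$ with $x\in\sA$ through which all morphisms from $\sA$ to $t$ factor. Discard summands of $x$ on which $f$ vanishes until none remain. By Fitting's lemma, every endomorphism $\varphi$ of $x$ with $f\varphi=f$ is then invertible. Complete $f$ to a triangle
\[
x\xrightarrow{f}t\xrightarrow{g}y\xrightarrow{h}\Sigma x.
\]
We must show that each $u\colon a\to y$ with $a\in\sA$ is zero. Form a triangle $x\xrightarrow{i}e\to a\xrightarrow{hu}\Sigma x$, so that $e\in\sA$. Extending $(1_x,u)$ to a morphism of triangles gives $v\colon e\to t$ with $vi=f$. Write $v=fw$. Then $fwi=f$, so $wi$ is invertible, $i$ splits, and $hu=0$. Hence $u=gu'$ for some $u'\colon a\to t$. Since $u'$ factors through $f$ and $gf=0$, we get $u=0$.
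\end{proof}

The following lemma carries the combinatorial part of the proof.

\begin{Lemma}
\label{lem:clique}
Let $\fA$ be a Ptolemy diagram and let $K$ be a maximal clique of $\fA$ with at least three vertices. Then no member of $\fA$ crosses a side of $K$.
\end{Lemma}

\begin{proof}
Suppose that $\fe=\{\epsilon,\epsilon'\}\in\fA$ crosses the side $\{\gamma,\delta\}$; see Figure \ref{fig:clique}. Since $K$ lies on one side of $\{\gamma,\delta\}$, an end point of $\fe$, say $\epsilon$, is not in $K$. It is joined to $\epsilon'$. Let $\kappa\in K$ be different from $\epsilon'$. As $\fe$ separates $\gamma$ from $\delta$, it separates $\kappa$ from one of them. So $\fe$ crosses $\{\kappa,\gamma\}$ or $\{\kappa,\delta\}$. The crossed chord is in $\fA$ because $K$ is a clique, and the Ptolemy condition joins $\epsilon$ to $\kappa$. Hence $K\cup\{\epsilon\}$ is a larger clique, a contradiction.
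\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
  \draw (0:1) \foreach \t in {30,60,...,330} { -- (\t:1) } -- cycle;
  \fill[gray!20] (150:1) -- (30:1) -- (330:1) -- (210:1) -- cycle;
  \draw (150:1) -- (30:1) -- (330:1) -- (210:1) -- cycle;
  \draw (150:1) -- (330:1);
  \draw[very thick] (210:1) -- (30:1);
  \draw[very thick] (90:1) -- (300:1);
  \draw[thick,dotted] (90:1) -- (210:1);
  \node at (150:1.15) {$\gamma$};
  \node at (30:1.15) {$\delta$};
  \node at (210:1.15) {$\kappa$};
  \node at (90:1.13) {$\epsilon$};
  \node at (300:1.17) {$\epsilon'$};
\end{tikzpicture}
\caption{A diagonal crossing a side of the shaded clique enlarges it}
\label{fig:clique}
\end{figure}

We now make gluing precise.

\begin{Definition}
A \emph{dissection} is a set $\fD$ of pairwise non-crossing diagonals. It cuts $P$ into \emph{cells}, and a cell is \emph{large} if it is not a triangle. A \emph{painted dissection} is a dissection in which each large cell is declared \emph{empty} or \emph{full}. Its \emph{diagram} consists of $\fD$ and all inner diagonals of the full cells.
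\end{Definition}

These diagrams are precisely the gluings of empty cells and cliques. A triangle is both, which is why triangles are not painted. Note that a diagonal which crosses no member of $\fD$ either belongs to $\fD$ or is an inner diagonal of exactly one cell.

\begin{Proposition}
\label{pro:main}
For a set of diagonals $\fA$, the following are equivalent.
\begin{enumerate}
\item $\fA$ is a Ptolemy diagram.
\item $\fA$ is the diagram of a painted dissection.
\item $\fA=\nc\fB$ for some set of diagonals $\fB$.
\end{enumerate}
The painted dissection in {\rm (ii)} is unique.
\end{Proposition}

\begin{proof}
(i)$\Rightarrow$(ii): Let $\fD=\fA\cap\nc\fA$. This is a dissection, and each member of $\fA\setminus\fD$ is an inner diagonal of a cell. So it is enough to show that a cell with an inner diagonal $\fa\in\fA$ is a clique.

Since $\fa\notin\fD$, it crosses some $\fb\in\fA$. The four end points form a clique; extend it to a maximal clique $K$. By Lemma \ref{lem:clique}, each side of $K$ is an edge of $P$ or lies in $\fD$. No inner diagonal of $K$ lies in $\fD$, since it is crossed by another one. Hence $K$ is a cell, and it is the cell with inner diagonal $\fa$.

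(ii)$\Rightarrow$(iii): Let $\fD$ be the dissection, and let $\fB$ be the diagram of the opposite painting. The members of $\fD$ lie in both $\fA$ and $\nc\fB$. Diagonals crossing a member of $\fD$ lie in neither. Any other diagonal $\fd$ is an inner diagonal of a cell. It lies in $\nc\fB$ exactly when that cell is empty for $\fB$, that is, exactly when $\fd\in\fA$. So $\fA=\nc\fB$.

By symmetry $\fB=\nc\fA$, whence $\fD=\fA\cap\fB=\fA\cap\nc\fA$. Thus $\fA$ determines $\fD$, and therefore also the painting. This proves uniqueness.

(iii)$\Rightarrow$(i): Let $\fa,\fb\in\nc\fB$ cross, with $\alpha$ an end point of $\fa$ and $\beta$ an end point of $\fb$. A diagonal crossing $\{\alpha,\beta\}$ must meet the path from $\alpha$ along $\fa$ to the crossing point and then along $\fb$ to $\beta$. So it crosses $\fa$ or $\fb$, and is not in $\fB$. Hence $\{\alpha,\beta\}$ is an edge or lies in $\nc\fB$.
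\end{proof}

\begin{Remark}
This completes the proof of Theorem A. Part (i) is Proposition \ref{pro:torsion} together with (i)$\Leftrightarrow$(iii) of Proposition \ref{pro:main}. Part (ii) is (i)$\Leftrightarrow$(ii) together with uniqueness. The proof also shows that $\nc$ reverses the painting, so the Ptolemy diagrams are the sets with $\fA=\nc\nc\fA$.
\end{Remark}

\section{Counting Ptolemy diagrams by the cycle lemma}
\label{sec:counting}

Put $N=n+2$ and fix a base edge of $P$, so that there are $N$ other edges.

\begin{Proposition}
\label{pro:count}
The number of dissections of $P$ with exactly $\ell$ large cells is
\[
\frac1N\binom{N-1+\ell}{\ell}\binom{2N-2}{N-1-2\ell},
\]
which is read as $0$ if $2\ell>N-1$.
\end{Proposition}

\begin{proof}
Consider words in the letters $-1,1,2,3,\dots$ with sum $-1$. Call such a word \emph{good} if all its proper initial sums are non-negative. A good word ends in $-1$.

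We first recall the \L ukasiewicz code of a dissection, see \cite[secs.\ 5.3 and 6.2]{Stanley}. A single edge has code $-1$. If the cell on the base edge has $k+2$ sides, write $k$, followed in clockwise order by the codes of the $k+1$ pieces on its other sides. Each piece is a single edge or a smaller dissected polygon based on that side. The resulting word is good. Conversely, a good word beginning with $k\ge1$ is uniquely $k$ followed by $k+1$ good words: cut where the initial sum first drops to $k-1,\dots,0,-1$. So our dissections correspond to the good words with $N$ letters $-1$ and $\ell$ letters $\ge2$.

Let $W$ be the set of all words with sum $-1$ which have $N$ letters $-1$ and $\ell$ letters $\ge2$, and which end in $-1$. Take such a word, with initial sums $s_1,\dots,s_m$. The cyclic shift starting after position $j$ has proper initial sums $s_i-s_j$ for $i>j$ and $s_i-s_j-1$ for $i<j$. It is therefore good exactly when $j$ is the first index at which $s_j$ is minimal. This is the cycle lemma: exactly one of the $m$ shifts is good. In particular the shifts are distinct, and $N$ of them end in $-1$. Hence the number of dissections is $|W|/N$.

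To count $W$, erase the letters $1$ and replace each letter $k\ge2$ by a star. What remains is an arrangement of $N$ letters $-1$ and $\ell$ stars ending in $-1$, and there are $\binom{N-1+\ell}{\ell}$ of these. To restore the word, give the number of $1$'s directly before each of these $N+\ell$ symbols, and give $k-2$ for each star. These are $N+2\ell$ non-negative integers, subject only to having sum $N-1-2\ell$. They can be chosen in $\binom{2N-2}{N-1-2\ell}$ ways.
\end{proof}

A dissection with $\ell$ large cells has $2^\ell$ paintings. By Proposition \ref{pro:main}, multiplying the number in Proposition \ref{pro:count} by $2^\ell$ and summing over $\ell$ counts the Ptolemy diagrams. This proves Theorem B.

\begin{Remark}
The hexagon has $14$, $28$, and $3$ dissections with zero, one, and two large cells. So there are $14+2\cdot28+4\cdot3=82$ torsion pairs in type $A_3$, in agreement with \cite{HJR}.
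\end{Remark}

\end{document}
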